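# Consistency of the BIC for interventional Markov equivalence classes: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given observational and interventional data from a Gaussian causal model, the BIC consistently estimates the interventional Markov equivalence class of the underlying directed acyclic graph (DAG). Hauser and Bühlmann derived this result from the theory of curved exponential families. We give a short proof based on the law of large numbers, the concavity of the logarithm and triangular matrices. It includes the fact that the sparsest DAGs fitting the true distributions lie in the true class. It also shows that one of the original assumptions, faithfulness of the interventional distributions, can be dropped.

Keywords: Causal inference; Interventions; BIC; Faithfulness; Graphical model; Maximum likelihood estimation

## 1 Introduction

Observational Gaussian data generally determine a causal DAG only up to Markov equivalence. Interventions reveal further edge directions, and the object to be estimated becomes the interventional Markov equivalence class (Hauser and Bühlmann, 2012). The main theorem of Hauser and Bühlmann (2015) states that minimizing the BIC recovers this class with probability tending to one.

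Two things have to be shown. First, the BIC eventually selects a sparsest DAG among those that can generate the true distributions. Second, every such DAG is equivalent to the true one. We obtain the first statement from a quadratic upper bound on the log-likelihood. The second comes from a matrix that is triangular in the orderings of both DAGs.

### Relation to other work

For the first statement, Hauser and Bühlmann (2015) place all interventional distributions in one exponential family. They show that each DAG defines a smoothly embedded manifold, verify a condition on the closures of these manifolds, and apply a theorem of Haughton (1988). None of these steps is needed here. The second statement is asserted without proof in Remark 1 of their arXiv version, to which our references point.

Our argument for the first statement follows a classical pattern: the maximized likelihood is compared with its value at the best population parameter (Nishii, 1988; Vuong, 1989). The parameterization that makes the log-likelihood concave is also known (Aragam and Zhou, 2015), as is the use of concavity to avoid uniformity arguments (Hjort and Pollard, 1993). Khorasani et al. (2026) recently avoided the usual BIC regularity conditions for observational Gaussian models with cycles and latent variables. The extension in Section 5.4 is close in spirit to their argument.

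The closest result to the second statement is Theorem 1 of Brouillard et al. (2020). It is nonparametric, but it requires observational data and an additional faithfulness condition on the effects of interventions. Gamella et al. (2022) treat Gaussian models with interventions on noise variances, under further assumptions. Their work involves the quotient of two coefficient matrices, as our Lemma 4 does. Ghassami et al. (2020) relate equivalent Gaussian models by orthogonal matrices. Step 1 in the proof of Proposition 5 is the standard observational argument (Spirtes et al., 2000; Raskutti and Uhler, 2018). We have not seen Step 2, which removes the need for interventional faithfulness, elsewhere.

## 2 Interventional-observational data and the likelihood

### 2.1 A Gaussian model

All DAGs have vertex set $\{1,\dots,p\}$, and $|D|$ is the number of edges of $D$. A Gaussian causal model on $D$ consists of the equations $X=BX+\varepsilon$, with independent errors $\varepsilon_k\sim\mathcal N(0,\sigma_k^2)$ and $B_{kj}=0$ unless $j\in\mathrm{pa}_D(k)$. We collect its parameters in the matrix $A=\mathrm{diag}(\sigma)^{-1}(\mathbb I-B)$, which ranges over
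$$
\mathbf A(D)=\{A\in\mathbb R^{p\times p}:\ A_{kk}>0,\ \ A_{kj}=0\text{ for } j\notin\{k\}\cup\mathrm{pa}_D(k)\}.
$$
Such a matrix is lower triangular in every topological ordering of $D$. The observational distribution is $\mathcal N(0,(A^{\mathrm T}A)^{-1})$, and it is Markov with respect to $D$. We write $D_0$, $A_0$ and $\Sigma_0=(A_0^{\mathrm T}A_0)^{-1}$ for the true quantities.

An intervention with target $I\subseteq\{1,\dots,p\}$ replaces the equations for $X_I$ by $X_I=U_I$. The vector $U_I$ is independent of the errors and has a Gaussian product density $q_I$. Then $X$ has the non-degenerate Gaussian density
$$
f_A(x\mid I)=q_I(x_I)\prod_{k\notin I}\frac{A_{kk}}{\sqrt{2\pi}}\exp\Big(-\frac12(Ax)_k^2\Big). \tag{1}
$$
Observational data have target $I=\emptyset$. The intervention DAG $D_I$ arises from $D$ by deleting the edges that point to vertices in $I$.

Throughout, the family of targets $\mathcal I$ is *conservative*: every vertex lies outside at least one $I\in\mathcal I$. We do not require $\emptyset\in\mathcal I$. Let $R_I$ be the diagonal matrix with $k$th entry $1$ for $k\notin I$ and $0$ for $k\in I$. Conservativeness means that
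$$
W=\sum_{I\in\mathcal I}R_I
$$
is invertible.

### 2.2 The likelihood when the DAG is given

The data are pairs $(T^{(i)},X^{(i)})$, $i=1,\dots,n$, each consisting of a target and a measurement. Up to terms that involve neither $D$ nor $A$, the log-likelihood is
$$
\ell_n(A)=\sum_{i=1}^n\ \sum_{k\notin T^{(i)}}\Big[\log A_{kk}-\frac12(AX^{(i)})_k^2\Big]. \tag{2}
$$
Maximizing it over $\mathbf A(D)$ amounts to one least squares regression per vertex.

## 3 Estimation of the interventional Markov equivalence class

### 3.1 The equivalence class

Two DAGs are $\mathcal I$-Markov equivalent, written $D\sim_{\mathcal I}D'$, if they can generate the same tuples of interventional densities indexed by $\mathcal I$. The class of $D$ is denoted by $\mathcal E_{\mathcal I}(D)$. We use its graphical description (Hauser and Bühlmann, 2012, Theorem 10):

> For a conservative family $\mathcal I$, we have $D\sim_{\mathcal I}D'$ if and only if $D$ and $D'$ have the same skeleton and the same v-structures, and $D_I$ and $D'_I$ have the same skeleton for every $I\in\mathcal I$.

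### 3.2 Structure learning with the BIC

Put
$$
\mathrm{BIC}(D)=-\sup_{A\in\mathbf A(D)}\ell_n(A)+\frac12|D|\log n,
$$
and let $\hat{\mathcal E}_{\mathcal I}$ be the class of a minimizing DAG, with ties broken arbitrarily. This is the estimator of Hauser and Bühlmann (2015). They count non-zero fitted edge weights, which almost surely gives $|D|$ once every regression has at least $p$ data points.

We keep their labels for the assumptions.

**(A1)** The distribution $\mathcal N(0,\Sigma_0)$ is faithful to $D_0$: each of its conditional independences corresponds to a d-separation in $D_0$.

**(A3)** The pairs $(T^{(i)},X^{(i)})$ are i.i.d., with $\mathbb P[T^{(i)}=I]=w_I>0$ for $I\in\mathcal I$, and $X^{(i)}$ has density $f_{A_0}(\cdot\mid I)$ given $T^{(i)}=I$.

This is the sampling model set up immediately before their Theorem 1. Their remaining assumption (A2), that $f_{A_0}(\cdot\mid I)$ is faithful to $(D_0)_I$ for each target, will not be used.

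**Theorem 1.** *Let $\mathcal I$ be conservative, and assume (A1) and (A3). Then, as $n\to\infty$,*
$$
\mathbb P\big[\hat{\mathcal E}_{\mathcal I}=\mathcal E_{\mathcal I}(D_0)\big]\to1 .
$$

The proof is given in Sections 5.1–5.3. It passes through the following notion. A DAG $D$ is an *independence map* if some $A\in\mathbf A(D)$ satisfies $f_A(\cdot\mid I)=f_{A_0}(\cdot\mid I)$ for all $I\in\mathcal I$. By (1), and because proportional densities are equal, this condition on $A$ is equivalent to
$$
A^{\mathrm T}R_IA=A_0^{\mathrm T}R_IA_0\qquad\text{for all } I\in\mathcal I. \tag{3}
$$
A *minimum* independence map is one with the fewest edges.

**Remark 1.** Without (A1), the BIC still selects a minimum independence map with probability tending to one (Proposition 3). By Lemma 4, such a DAG also generates the observational distribution. We thus recover Remark 1 of Hauser and Bühlmann (2015) as well.

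**Remark 2.** Their general model lets the law of $U_I$ depend on the data point, although their consistency proof keeps it fixed for each target. Section 5.4 extends Theorem 1 to varying laws.

**Example 1.** It matters that one matrix $A$ serves all targets in (3). Let $\mathcal I=\{\emptyset,\{2\}\}$, and let $D_0$ and $D$ be the complete DAGs with orderings $(1,2,3)$ and $(2,3,1)$. Both have three edges. Every distribution is Markov with respect to $D=D_{\{2\}}$, and yet $D\not\sim_{\mathcal I}D_0$. Checking the Markov property one target at a time therefore cannot exclude $D$, even under (A2).

## 4 Conclusions

Consistency of the BIC follows from a concavity bound and from linear algebra, without any geometry of the parameter sets. Faithfulness enters only through the observational distribution, even if that distribution is never sampled.

## 5 Derivations and proofs

Section 5.1 contains the statistical part of the proof and Section 5.2 the algebraic part. Section 5.4 is an extension and is not needed for Theorem 1.

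### 5.1 The BIC selects a minimum independence map

**Lemma 2.** *Assume (A3). For every DAG $D$ there is a non-random $A_D\in\mathbf A(D)$ such that*
$$
\sup_{A\in\mathbf A(D)}\ell_n(A)=\ell_n(A_D)+O_P(1).
$$

**Proof.** The rows of $A$ vary independently and contribute separately to (2), so it suffices to treat one row $k$. Let $a$ be the vector of its entries indexed by $\{k\}\cup\mathrm{pa}_D(k)$, and let $Z_i$ be the corresponding subvector of $X^{(i)}$. With $\delta_i=\mathbf 1\{k\notin T^{(i)}\}$, the row contributes
$$
h_n(a)=\Big(\sum_{i=1}^n\delta_i\Big)\log a_k-\frac12a^{\mathrm T}G_na,\qquad G_n=\sum_{i=1}^n\delta_iZ_iZ_i^{\mathrm T}.
$$
Since $\mathcal I$ is conservative, $w=\mathbb E\delta_1$ is positive and $G=\mathbb E[\delta_1Z_1Z_1^{\mathrm T}]$ is positive definite. The function $w\log a_k-\frac12a^{\mathrm T}Ga$ tends to $-\infty$ as $a_k\to0$ or $\|a\|\to\infty$. It therefore has a maximizer $a^*$ with $a_k^*>0$, which we take as the $k$th row of $A_D$.

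Its gradient vanishes at $a^*$. Hence $g_n=\nabla h_n(a^*)$ is a sum of $n$ i.i.d. centred vectors with finite variance, and $g_n=O_P(\sqrt n)$. Moreover, $G_n/n\to G$ by the law of large numbers. The logarithm lies below its tangents, so whenever $G_n$ is positive definite, all $v$ with $a_k^*+v_k>0$ satisfy
$$
h_n(a^*+v)-h_n(a^*)\ \le\ g_n^{\mathrm T}v-\frac12v^{\mathrm T}G_nv\ \le\ \frac12g_n^{\mathrm T}G_n^{-1}g_n .
$$
The last expression does not depend on $v$ and is $O_P(1)$. ∎

**Proposition 3.** *Assume (A3). With probability tending to one, every minimizer of the BIC is a minimum independence map.*

**Proof.** Since $D_0$ is an independence map, a minimum one exists; call it $D^*$. Some matrix in $\mathbf A(D^*)$ has the same likelihood as $A_0$. By Lemma 2, every DAG $D$ therefore satisfies
$$
\mathrm{BIC}(D)-\mathrm{BIC}(D^*)\ \ge\ \big[\ell_n(A_0)-\ell_n(A_D)\big]+\frac12\big(|D|-|D^*|\big)\log n-O_P(1). \tag{4}
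$$
Suppose that $D$ is not a minimum independence map.

If $A_D$ satisfies (3), the bracket is zero. In this case $D$ is an independence map, so $|D|>|D^*|$.

If $A_D$ does not satisfy (3), the law of large numbers shows that the bracket, divided by $n$, converges to a positive combination of Kullback–Leibler divergences,
$$
\sum_{I\in\mathcal I}w_I\,\mathrm{KL}\big(f_{A_0}(\cdot\mid I)\,\big\|\,f_{A_D}(\cdot\mid I)\big)>0 .
$$

In both cases the right-hand side of (4) tends to $+\infty$ in probability. There are finitely many DAGs, so the claim follows. ∎

### 5.2 Minimum independence maps are equivalent to the true DAG

**Lemma 4.** *If $A$ is invertible and satisfies (3), then*
$$
A^{\mathrm T}A=A_0^{\mathrm T}A_0\qquad\text{and}\qquad A^{-1}R_IA=A_0^{-1}R_IA_0\quad\text{for all } I\in\mathcal I .
$$

**Proof.** Put $Q=AA_0^{-1}$. We must show that $Q$ is orthogonal and commutes with every $R_I$. Condition (3) says that $Q^{\mathrm T}R_IQ=R_I$, and summing over $I$ gives $Q^{\mathrm T}WQ=W$. Therefore
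$$
Q^{-1}(W^{-1}R_I)Q=(Q^{\mathrm T}WQ)^{-1}(Q^{\mathrm T}R_IQ)=W^{-1}R_I .
$$
So $Q$ commutes with the diagonal matrix $W^{-1}R_I$, whose $k$th entry is zero precisely for $k\in I$. This forces $Q_{jk}=0$ whenever exactly one of $j,k$ lies in $I$; that is, $Q$ commutes with $R_I$. It then commutes with $W$ as well. Thus $Q^{\mathrm T}QW=Q^{\mathrm T}WQ=W$, and $Q^{\mathrm T}Q=\mathbb I$. ∎

**Proposition 5.** *Assume (A1). If $D$ is an independence map with $|D|\le|D_0|$, then $D\sim_{\mathcal I}D_0$.*

**Proof.** Let $A\in\mathbf A(D)$ satisfy (3). We verify the criterion of Section 3.1.

*Step 1: skeleton and v-structures.* By Lemma 4, $\mathcal N(0,\Sigma_0)$ is Markov with respect to $D$. Let $j,k$ be non-adjacent in $D$. They are d-separated in $D$ by some set $C$, for instance the parents of the later of the two in a topological ordering. So $X_j$ and $X_k$ are conditionally independent given $X_C$. By (A1), $C$ also d-separates them in $D_0$, and in particular they are non-adjacent in $D_0$. Since $|D|\le|D_0|$, the two skeletons coincide.

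If $l$ is a common neighbour of such a pair $j,k$, then $C$ blocks the path $j-l-k$ in both DAGs. In each of them, $l$ is therefore a collider on this path if and only if $l\notin C$. So the v-structures coincide too.

*Step 2: intervention DAGs.* Fix $I\in\mathcal I$ and an edge with opposite orientations, say $j\to k$ in $D_0$ and $k\to j$ in $D$. It suffices to show that $I$ contains both or neither of $j,k$, since the intervention then deletes this edge from both DAGs or from neither.

Let $\le_0$ and $\le_D$ be topological orderings of $D_0$ and $D$. By Lemma 4, the matrix
$$
\Pi=A_0^{-1}R_IA_0=A^{-1}R_IA
$$
is lower triangular in both orderings:
$$
\Pi_{uv}\ne0\quad\Longrightarrow\quad v\le_0u\ \text{ and }\ v\le_Du. \tag{5}
$$
Its diagonal is that of $R_I$, and $\Pi\Sigma_0=A_0^{-1}R_IA_0^{-\mathrm T}$ is symmetric. Consider the set
$$
S=\{v:\ v\le_0k\ \text{ and }\ v\le_Dj\},
$$
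which contains $j$ and $k$. By (5), $\Pi_{uv}=0$ for $u\in S$ and $v\notin S$. Hence $\Pi_{SS}(\Sigma_0)_{SS}=(\Pi\Sigma_0)_{SS}$ is symmetric. Multiplying on both sides by $K=((\Sigma_0)_{SS})^{-1}$ shows that $K\Pi_{SS}$ is symmetric.

Now $k$ is the last element of $S$ in one ordering, and $j$ is the last in the other. By (5), columns $j$ and $k$ of $\Pi_{SS}$ vanish off the diagonal. Consequently
$$
K_{jk}\Pi_{kk}=(K\Pi_{SS})_{jk}=(K\Pi_{SS})_{kj}=K_{jk}\Pi_{jj}.
$$
If $K_{jk}$ were zero, $X_j$ and $X_k$ would be conditionally independent given $X_{S\setminus\{j,k\}}$ under $\mathcal N(0,\Sigma_0)$. This is excluded by (A1), because $j$ and $k$ are adjacent in $D_0$. So $\Pi_{jj}=\Pi_{kk}$, which means that $I$ contains both or neither of $j,k$. ∎

### 5.3 Proof of Theorem 1

By Proposition 3, with probability tending to one, every minimizer of the BIC is an independence map with at most $|D_0|$ edges. By Proposition 5, every such DAG belongs to $\mathcal E_{\mathcal I}(D_0)$. ∎

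### 5.4 Intervention values with varying distributions

Here we only assume that the targets and intervention values are jointly independent of the errors, which are i.i.d. across data points. Independence maps are defined by (3). Let $n_I$ be the number of data points with target $I$, and let $\mathbf U_I$ be the $|I|\times n_I$ matrix of their intervention values.

**Proposition 6.** *Theorem 1 remains true if (A3) is replaced by the following condition: for every $I\in\mathcal I$, in probability, $n_I/\log n\to\infty$ and, if $I\ne\emptyset$, $\lambda_{\min}(\mathbf U_I\mathbf U_I^{\mathrm T})/\log n\to\infty$.*

By Chebyshev's inequality, this covers i.i.d. targets with independent Gaussian intervention values whose means and variances depend on $i$, provided these are bounded and the variances stay away from zero.

Some restriction is necessary. Let $D_0$ be $1\to2$ and $\mathcal I=\{\{1\},\{2\}\}$, and let the intervention values be square-summable. Then the edge improves the log-likelihood by only $O_P(1)$, and the BIC omits it.

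**Proof.** Fix $I$ with non-empty complement $J$. We may assume that $n_I\ge p$ and that $\mathbf U_I$ has full row rank. Let $\mathbf E$ have the columns $(A_0X^{(i)})_J$ with $T^{(i)}=I$. Given the targets and intervention values, its entries are i.i.d. standard normal. Let $P$ be the orthogonal projection onto the row space of $\mathbf U_I$, and put $V=\mathbf E(\mathbb I-P)\mathbf E^{\mathrm T}/n_I$.

For $A\in\mathbf A(D)$, write $(Ax)_J=M(A_0x)_J+Nx_I$, where $M=A_{JJ}((A_0)_{JJ})^{-1}$. For positive definite $C$, let $\phi(C)=\operatorname{tr}C-\log\det C-|J|\ge0$. In terms of the Frobenius norm, target $I$ contributes to $2(\ell_n(A)-\ell_n(A_0))$ the amount
$$
\begin{aligned}
&2n_I\log\det M-\|M\mathbf E+N\mathbf U_I\|^2+\|\mathbf E\|^2\\
&\qquad=\big[n_I\phi(V)+\|\mathbf EP\|^2\big]-\big[n_I\phi(MVM^{\mathrm T})+\|M\mathbf EP+N\mathbf U_I\|^2\big].
\end{aligned}
$$
The first bracket does not depend on $A$. It is $O_P(1)$, because $V=\mathbb I+O_P(n_I^{-1/2})$ and $\|\mathbf EP\|^2\sim\chi^2_{|I||J|}$. Call the second bracket $r_I(A)$; it is non-negative.

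Let $\hat D$ minimize the BIC and let $\hat A$ be its fitted matrix. The latter exists because the data for each such target span $\mathbb R^p$. Comparison with $D_0$ gives
$$
\sum_I r_I(\hat A)+|\hat D|\log n\ \le\ |D_0|\log n+O_P(1).
$$
So $|\hat D|\le|D_0|$ with probability tending to one, and $r_I(\hat A)=O_P(\log n)$. For the matrices $M,N$ belonging to $\hat A$, the growth conditions give first $M^{\mathrm T}M\to\mathbb I$ and then $N\to0$. Hence $\hat A^{\mathrm T}R_I\hat A\to A_0^{\mathrm T}R_IA_0$ in probability for all $I$.

Finally, suppose that (3) holds in the limit along a sequence $A_m\in\mathbf A(D)$. Then $A_m^{\mathrm T}WA_m\to A_0^{\mathrm T}WA_0$, so the sequence is bounded and has an invertible accumulation point. This point lies in $\mathbf A(D)$ and satisfies (3), so $D$ is an independence map. As there are finitely many DAGs, $\hat D$ is an independence map with probability tending to one, and Proposition 5 applies. ∎
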